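# On the Optimal Query Complexity of Testing Samplers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many queries are needed to test a sampler over $\{0,1\}^n$ with $(\varepsilon,\eta,\delta)$ guarantees. The best previous test, $\mathsf{Barbarik3}$, makes a number of queries linear in $n$ and requires $\varepsilon<\eta/11.6$, while the best previous lower bound is roughly $\sqrt n$. We close this gap and remove the restriction. For all fixed $\varepsilon,\eta\in(0,1)$ for which testing is possible, namely $\varepsilon<2\eta$, the query complexity is $\Theta(n/\log^2 n)$. For $\varepsilon=0$ it is $\Theta((n/\log n)^{2/3})$. Both results follow from one formula for the joint dependence on $n$, $\varepsilon$ and $\eta$. The formula is tight up to constant factors unless $2\eta-\varepsilon$ is very small, and in that case it is tight up to polylogarithmic factors.

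## 1 Introduction

A constrained sampler is meant to output the solutions of a formula on $n$ Boolean variables with prescribed probabilities. Practical samplers often lack a proof that they do, so their output distribution $Q$ has to be checked against the target $P$. Following [7, 12], an $(\varepsilon,\eta,\delta)$-test must, with probability at least $1-\delta$, return $\mathsf{Accept}$ if $d_\infty(P,Q)\le\varepsilon$ and $\mathsf{Reject}$ if $d_{TV}(P,Q)>\eta$. It has $\mathsf{DUAL}$ access to $P$, and $\mathsf{SAMP}$ and $\mathsf{PCOND}$ access to $Q$ (Section 2.1).

The test $\mathsf{Barbarik2}$ [12] allows $\varepsilon<\eta/3$ but can need exponentially many queries. Pote and Meel [15] gave $\mathsf{Barbarik3}$, which allows $\varepsilon<\eta/11.6$ and makes
$$\tilde O\Big(\frac{\sqrt n\log n}{\eta^3(\eta-11.6\varepsilon)}+\frac n{\eta^2}\Big)$$
queries. The best lower bound, $\Omega\big(\eta^{-2}\sqrt{n/\log(n/\eta)}\big)$, is due to Narayanan [13]. Pote and Meel left the gap between these bounds open, and listed the range of $\varepsilon$ as a limitation.

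We resolve both points. Put $\gamma=2\eta-\varepsilon$ and $k=n/\ln n$, and define
$$F=\frac{\sqrt k}{\eta\gamma}+\frac{k^{2/3}}{\eta^{4/3}}+\frac{\varepsilon^2k}{\eta\gamma\,\ln(2+k\varepsilon^6/\eta^2)}+\frac1{\gamma^2}.$$
Our contributions are as follows, for $\varepsilon$ and $\eta$ bounded away from $1$.

1. We give a test, $\mathsf{ChiTest}$, that works whenever $\gamma>0$; no test exists when $\gamma\le0$. It makes $O(F\log(1/\delta))$ queries unless $\gamma$ is very small, in which case it loses a polylogarithmic factor (Theorem 1). For $\varepsilon\le\eta$ we have $F=O(\sqrt k/\eta^2+k)$, so the term that is nearly linear in $n$ no longer grows with $1/\eta$.
2. We prove that $\Omega(F)$ queries are necessary whenever $\gamma\ge2^{-n/20}$ (Theorem 2). Thus for fixed parameters the query complexity is
$$\Theta\big(n/\log^2n\big)\ \text{ if }0<\varepsilon<2\eta,\qquad\qquad\Theta\big((n/\log n)^{2/3}\big)\ \text{ if }\varepsilon=0.$$

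In particular, the $\sqrt n$ lower bound is not attainable even at $\varepsilon=0$, and any fixed positive tolerance makes the problem almost linear in $n$.

Section 2 fixes notation and discusses related work. Section 3 presents the test and the lower bound, and Section 4 lists what remains open. Four proofs are deferred to Appendix A.

## 2 Notation and preliminaries

**Probability distributions.** We write $d_{TV}(P,Q)=\frac12\sum_x|Q(x)-P(x)|$. The multiplicative distance $d_\infty(P,Q)$ is the least $\varepsilon$ such that $|Q(x)-P(x)|\le\varepsilon P(x)$ for all $x$. A *Poisson sample of size $m$* consists of $\mathrm{Poi}(m)$ independent draws; its restrictions to disjoint sets are independent.

We fix $\beta\in[3/4,1)$ and assume $n\ge2$, $0\le\varepsilon\le\beta$, $0<\eta\le\beta$ and $\gamma>0$. (A larger $\eta$ is handled by running the test with $\eta=\beta$.) Let $g=\eta/\gamma\ge1/2$. The letters $C,c$ denote positive constants that may change between lines. They, and all implied constants, may depend on $\beta$.

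**Tools used in the analysis.**

**Proposition 1** (Hoeffding, Chernoff). *The mean of $s$ independent $\pm1$ variables is more than $x$ from its expectation with probability at most $2e^{-sx^2/2}$. If $N\sim\mathrm{Poi}(\lambda)$, each of the events $N>2\lambda+2s$ and $N<\lambda/2-2s$ has probability at most $e^{-s}$.*

**Proposition 2** (Markov brothers, Chebyshev; see [2]). *Let $f$ be a real polynomial of degree at most $d$. If $|f|\le1$ on an interval of length $M$, then $|f^{(j)}|\le(2d^2/M)^j/j!$ there. If $|f|\le1$ on $[-1,1]$, then $|f(x)|\le(2|x|)^d$ for real $|x|\ge1$.*

**Proposition 3.** *Take two independent Poisson samples with intensities $\nu,\nu'$ on a finite set. Give each pair $(x,y)$, formed by one draw from each sample, an independent random value $\hat f(x,y)$ with mean $f(x,y)$. The sum of these values has mean $\sum\nu(x)\nu'(y)f(x,y)$ and variance at most*
$$\sum_{x,y}\nu(x)\nu'(y)\Big(\mathbb E\hat f(x,y)^2+(\|\nu\|_1+\|\nu'\|_1)f(x,y)^2\Big).$$

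*Proof.* Expand the square according to which draws two pairs share. The variance is $\sum\nu\nu'\,\mathbb E\hat f^2+\sum_x\nu(\sum_y\nu'f)^2+\sum_y\nu'(\sum_x\nu f)^2$. Now apply Cauchy–Schwarz. ∎

### 2.1 Testing with oracles

The $\mathsf{SAMP}$ oracle returns a sample. The $\mathsf{PCOND}$ oracle [4], a special case of conditional sampling [4, 6], returns a sample conditioned on a given pair $\{x,y\}$. On a pair of mass zero it returns an error; our test never asks about such a pair. The $\mathsf{DUAL}$ oracle [5] returns either a sample from $P$ or the value $P(x)$ at a given point. As in [15], we count the queries to all three oracles.

When $P$ is given explicitly and $\varepsilon=0$, Narayanan [13] showed that $\tilde\Theta(\sqrt n/\eta^2)$ queries are necessary and sufficient. A $\mathsf{DUAL}$ oracle is weaker, because it does not reveal how many points have a given probability. This links our problem to testing two unknown distributions from samples. On $h$ points, that problem needs $\Theta(\sqrt h/\eta^2+h^{2/3}/\eta^{4/3})$ samples without tolerance [8, 14, 17]. Tolerance in total variation was studied in [3, 16], and tolerance in $\chi^2$ divergence requires $\Omega(h/\log h)$ samples [9]. Those lower bounds do not apply here, since our promise $d_\infty\le\varepsilon$ is stronger. Liu and Oh [11] estimate a related divergence that measures the violation of a multiplicative bound.

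We build on several existing ideas. Separating the errors inside and across buckets comes from [13, 15]. Tolerant $\chi^2$ statistics appear in [1], and weights computed from a separate sample in [3]. Polynomial estimators and lower bounds by moment matching follow [10, 18]. Widely spaced probability levels were used against $\mathsf{PCOND}$ in [4, 13].

## 3 $\mathsf{ChiTest}$: a test for the whole range of parameters

### 3.1 Algorithm outline

The divergence $\chi^2=\sum_x(Q(x)-P(x))^2/P(x)$ is at most $\varepsilon^2$ in the $\mathsf{Accept}$ case and exceeds $4\eta^2$ in the $\mathsf{Reject}$ case. Our test estimates a stable substitute for it, one bucket at a time.

**Definition 1.** Given $K\ge2$, let $b=\lceil\log_K(2^{n+2}/\gamma)\rceil$. For $1\le i\le b$ let $S_i=\{x:K^{-i}<P(x)\le K^{1-i}\}$, and let $S_0$ contain all other points. Write $p_i=P(S_i)$ and $q_i=Q(S_i)$. Note that $p_0\le\gamma/4$.

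Put $r_x=Q(x)/P(x)$. For $i\ge1$, the contribution of $S_i$ to $\chi^2$, multiplied by $p_i$, is
$$p_i\sum_{x\in S_i}P(x)(r_x-1)^2=(q_i-p_i)^2+\frac12\sum_{x,y\in S_i}P(x)P(y)(r_x-r_y)^2.\tag{1}$$
The subroutine $\mathsf{OutBucket}$ handles the first term using samples. The subroutine $\mathsf{InBucket}$ handles the second using $\mathsf{PCOND}$. We add their outputs before thresholding, which is what allows $\varepsilon$ to approach $2\eta$.

To divide by the unknown $p_i$ we use the following weights, constructed in Appendix A.1.

**Lemma 1.** *There is an absolute constant $C_0$ such that for each odd $d\ge1$ some explicit function $w$ has the following properties. With $\Lambda=e^{C_0d}$, $N\sim\mathrm{Poi}(\lambda)$ and $W(\lambda)=\mathbb E\,w(N)$,*
$$\frac1{\lambda+120/d}\le W(\lambda)\le\frac1\lambda,\qquad|w(j)|\le\frac\Lambda{j+1},\qquad\operatorname{Var}w(N)\le\frac\Lambda{(1+\lambda)^3}.$$

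The two factors of $\log n$ in $n/\log^2n$ will come from taking $K=n^{\Theta(1)}$ and $d=\Theta(\log n)$.

The test first raises $\varepsilon$, if necessary, so that
$$\varepsilon\ge\min\{\eta,(\eta^2/k)^{1/6}\}.\tag{2}$$
This only strengthens the guarantee. If $\varepsilon$ changes, then $\gamma\in[\eta,2\eta]$ both before and after, and the new third term of $F$ is at most a constant times the second. So $F$ grows by at most a constant factor. In the analysis of the test, all parameters refer to the new $\varepsilon$.

For a large constant $C_1$ and a large constant $C_2$, set $\ell=\ln(100n/\gamma)$, $H=C_1\Lambda\ell^2g^2$ and
$$m=C_2\left(\frac{\varepsilon^2b}{d\eta\gamma}+\Lambda^2\min\Big\{\frac{g\sqrt b}{\varepsilon^2},\frac{g^2}{\varepsilon^4}\Big\}+\frac{\Lambda\ell^2H}{\varepsilon^2}\right),\qquad\tau=\frac{m\varepsilon^2}{36g}.\tag{3}$$

> **Algorithm 1:** $\mathsf{ChiTest}$
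>
> 1. Draw independent Poisson samples of size $m$: $\Gamma_P^0,\Gamma_P,\Gamma_P'$ from $P$, and $\Gamma_Q,\Gamma_Q'$ from $Q$. Evaluate $P$ at every draw.
> 2. Let $N_i,X_i,X_i',Y_i,Y_i'$ be the respective numbers of draws in $S_i$.
> 3. If $Y_i>8X_i+36\ell$ for some $i$, return $\mathsf{Reject}$.
> 4. Set $\omega_i=w(N_i)$ for $0\le i\le b$.
> 5. Let $Z=Z_{\rm in}+Z_{\rm out}$ be the sum of the outputs of $\mathsf{InBucket}$ and $\mathsf{OutBucket}$.
> 6. Return $\mathsf{Reject}$ if $Z>\tau$, and $\mathsf{Accept}$ otherwise.

**Theorem 1.** *For every $\delta\in(0,1/2]$, repeating $\mathsf{ChiTest}$ with suitable $K$ and $d$ gives an $(\varepsilon,\eta,\delta)$-test that makes $O(F\log^5(n/\gamma)\log(1/\delta))$ queries. Moreover, fix $\alpha\in(0,1/3]$. If*
$$\gamma\ge\max\big\{\eta\,n^{\alpha-1/2},\ 2^{-n^{\alpha/10}}\big\},\tag{4}$$
*then $O_\alpha(F\log(1/\delta))$ queries suffice.*

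The proof occupies Sections 3.3–3.5. We write $\lambda_i=mp_i$, $\mu_i=mq_i$ and $W_i=W(\lambda_i)$. Lemma 1 gives
$$W_i\ge\frac1{120(1+\lambda_i)},\qquad\mathbb E|\omega_i|\le\frac{2\Lambda}{1+\lambda_i},\qquad\mathbb E\omega_i^2\le\frac{C\Lambda^2}{(1+\lambda_i)^2}.\tag{5}$$

Apply Proposition 1 with $s=2\ell$ to every $X_i$ and $Y_i$. With probability at least $0.99$, none of the tail events occurs. In that case Step 3 does not reject if $d_\infty(P,Q)\le\varepsilon$, and it does reject unless
$$\mu_i\le32\lambda_i+144\ell\quad\text{for all }i.\tag{6}$$
We may therefore assume (6). In particular $\mu_i\le C\ell(1+\lambda_i)$.

### 3.2 Lower bound

**Theorem 2.** *Every $(\varepsilon,\eta,1/3)$-test makes $\Omega(1/\gamma^2)$ queries. If $\gamma\ge2^{-n/20}$, it makes $\Omega(F)$ queries.*

Comparing terms shows that
$$F=O\big((1+n/g)/\gamma^2\big).\tag{7}$$
Hence for $\gamma<2^{-n/20}$ the first bound is already within a factor $O(\log(1/\gamma))$ of $F$.

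The proof rests on two lemmas, proved in Appendices A.2 and A.3. The first gives bucket masses that are hard to test from samples. The second hides them in $\{0,1\}^n$ so that the other oracles do not help.

**Lemma 2.** *Let $\varepsilon\le4\eta/3$ and let $h$ be sufficiently large. There are priors $\Pi_0,\Pi_1$ on pairs $(p,q)$ of distributions on $2h$ points, and an integer*
$$m_0=\Omega\left(\frac{\sqrt h}{\eta^2}+\frac{h^{2/3}}{\eta^{4/3}}+\frac{\varepsilon^2h}{\eta^2\ln(2+h\varepsilon^6/\eta^2)}\right),$$
*with the following properties.*

1. *Under both priors, $e^{-C\eta}p_i\le q_i\le e^{C\eta}p_i$ for all $i$.*
2. *Under $\Pi_0$, $d_\infty(p,q)\le\varepsilon$. Under $\Pi_1$, $d_{TV}(p,q)\ge(1+c)\eta$ with probability at least $0.98$.*
3. *Draw $m_0$ samples from each of $p$ and $q$. Their joint laws under the two priors are within total variation distance $0.05$.*

**Lemma 3.** *Let $n$ be large, and let $p,q$ be distributions on $b\le n/(16\log_2n)$ points that satisfy item 1 of Lemma 2. There is a random pair $(P,Q)$ on $\{0,1\}^n$ with*
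$$d_\infty(P,Q)\le d_\infty(p,q),\qquad d_{TV}(P,Q)\ge d_{TV}(p,q)-O(b2^{-n/2}).$$
*For any test that makes $O(\min\{n^3/\eta^2,2^{n/5}\})$ queries, its interaction with $(P,Q)$ can be simulated up to total variation distance $o(1)$. The simulator does not know $p$ or $q$, and uses at most one sample from them per query.*

*Proof of Theorem 2.* Let $P$ be uniform on two points, and let $Q$ give them masses $(1\pm s)/2$. The case $s=\varepsilon$ must be accepted and the case $s=\varepsilon+2\gamma$ rejected. If $\gamma\le(1-\beta)/4$, each query contributes $O(\gamma^2)$ to the KL divergence between the two transcripts, so $\Omega(1/\gamma^2)$ queries are needed. For larger $\gamma$ this bound is trivial. Letting $\gamma\to0$ also shows that no test exists when $\varepsilon\ge2\eta$.

By (7), we may now assume that $n$ is large and $g\le n$. Then $F=O(\min\{n^3/\eta^2,2^{n/5}\})$. Put
$$\eta'=\max\{\eta,3\varepsilon/4\}=\Theta(\eta),\qquad\zeta=\frac\gamma{2\eta'-\varepsilon}=\Theta(\gamma/\eta),$$
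so that $0<\zeta\le1$. Apply Lemma 2 with $(\varepsilon,\eta')$ and $h=\lfloor n/(40\log_2n)\rfloor$.

Multiply $p$ and $q$ by $\zeta$. Add two points, each of $p$-mass $(1-\zeta)/2$, with $q$-masses $(1-\zeta)(1\pm\varepsilon)/2$. Item 1 still holds with a larger constant, and $d_\infty\le\varepsilon$ under $\Pi_0$. Under $\Pi_1$, with probability at least $0.98$,
$$d_{TV}\ge(1-\zeta)\varepsilon/2+\zeta(1+c)\eta'\ge\eta+c\gamma/2.$$
Now apply Lemma 3. The loss in distance is $o(\gamma)$, so a correct test has acceptance probabilities under the two priors that differ by at least $1/3-0.02$.

Suppose the test makes at most $\min\{F,m_0/(100\zeta)\}$ queries. A sample from the enlarged pair needs a sample from the original pair only with probability $\zeta$. So $m_0$ original samples suffice, except with probability $0.01$. The two acceptance probabilities then differ by at most $0.07+o(1)$, a contradiction. Finally, $m_0/\zeta$ is at least a constant times the sum of the first three terms of $F$. ∎

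### 3.3 The $\mathsf{InBucket}$ subroutine

Let $x,y\in S_i$ with $i\ge1$ and $Q(x)>0$, and put
$$t=t(x,y)=\frac{r_x-r_y}{r_x+r_y}.$$
We can toss a $\pm1$ coin with mean $t$ as follows. Draw $z$ from $Q$ conditioned on $\{x,y\}$, and keep it with probability $\min\{P(x),P(y)\}/P(z)$. Repeat until a draw is kept, and output $+1$ if it is $x$ and $-1$ otherwise. This takes at most $K$ queries in expectation. If $x=y$, we toss a fair coin.

**The probes.** Put $a=(1-\beta)/3$, so that $(1+2a)\beta<1$, and put $\xi=\varepsilon^2/(720g)$. Let $s_0=\varepsilon$, and let $s_j=2^{j-1}(1+a)\varepsilon$ for $1\le j\le J$, where $J$ is the last index with $s_J\le1$. By (2), both $J$ and $\ln(1/\xi)$ are $O(\ell)$. For a large constant $C$ we define the following random variables.

- Let $R=\lceil C\ell\rceil$. Let $T_1,\dots,T_{2R}$ be independent means of $\lceil C\ell/\varepsilon^2\rceil$ coins, each clipped to $[-(1+2a)\varepsilon,(1+2a)\varepsilon]$. Set $\hat\kappa_0=\xi+2\sum_{u=1}^RT_1T_2\cdots T_{2u}$.
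- For $j\ge1$, take the mean of $\lceil C\ell/s_j^2\rceil$ coins. Set $\hat\kappa_j=64s_j^2$ if its absolute value exceeds $(\varepsilon+s_j)/2$, and $\hat\kappa_j=0$ otherwise.

Write $\kappa_j(x,y)=\mathbb E\hat\kappa_j(x,y)$.

**Lemma 4.** *For all $j$ we have $|\hat\kappa_j|\le Cs_j^2$ and $\kappa_j\ge0$. Moreover:*

1. *If $|t|\le s_1$, then $0\le\kappa_0-\frac{2t^2}{1-t^2}\le2\xi$.*
2. *If $|t|\le\varepsilon$, then $\sum_{j\ge1}\kappa_j\le\xi$.*
3. *If $|t|>s_1$, then $\sum_{j\ge1}\kappa_j\ge8t^2$.*

*Proof.* Clipping bounds $|\hat\kappa_0|$ by $\xi$ plus a geometric series of sum $O(\varepsilon^2)$. With $\tilde t=\mathbb ET_1$, we have $\kappa_0=\xi+2\sum_{u\le R}\tilde t^{\,2u}\ge0$.

If $|t|\le s_1$, clipping occurs only when the mean is more than $a\varepsilon$ from $t$. So $|\tilde t-t|\le4e^{-Ca^2\ell/2}$. On $[-(1+2a)\beta,(1+2a)\beta]$ the series $\sum_ut^{2u}$ is Lipschitz and converges geometrically. This gives item 1 for large $C$.

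For $j\ge1$ we have $s_j-\varepsilon\ge cs_j$. Hence the $j$th probe distinguishes $|t|\le\varepsilon$ from $|t|\ge s_j$ with error at most $\xi/(64J)$. This gives item 2. For item 3, choose $j$ with $s_j\le|t|<2s_j$. Then $\kappa_j\ge32s_j^2\ge8t^2$. ∎

Put $\pi_j=Hs_j^2/(m\varepsilon^2)$. By (3), $\pi_j\le1/(\Lambda\ell^2)$, so $\pi_j|\omega_i|\le1$.

> **Algorithm 2:** $\mathsf{InBucket}$
>
> 1. Set $Z_0=\dots=Z_J=0$. Let $\Gamma_0=\Gamma_Q'$, and let $\Gamma_j=\Gamma_P'$ for $j\ge1$.
> 2. For each $j$, each $i\ge1$, and each pair of draws $x\in\Gamma_Q$, $y\in\Gamma_j$ lying in $S_i$: independently with probability $\pi_j|\omega_i|$, run a fresh probe and add $\operatorname{sgn}(\omega_i)\hat\kappa_j(x,y)/\pi_j$ to $Z_j$.
> 3. Return $Z_{\rm in}=\sum_jZ_j$.

For $i\ge1$ define
$$V_i^{(0)}=\sum_{x,y\in S_i}Q(x)Q(y)\kappa_0(x,y),\qquad V_i^{(j)}=\sum_{x,y\in S_i}Q(x)P(y)\kappa_j(x,y)\quad(j\ge1).$$
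Our substitute for (1) is $A_i=(q_i-p_i)^2+\sum_jV_i^{(j)}$, with $A_0=(q_0-p_0)^2$. Put $G=m^2\sum_{i=0}^bW_iA_i$. All terms of these sums are nonnegative.

**Lemma 5.** *Let $D_i=\sum_{x\in S_i}|Q(x)-P(x)|$. Then $A_i\ge D_i^2$ for $i\ge1$. If $d_\infty(P,Q)\le\varepsilon$, then $A_i\le(\varepsilon^2+10\xi)p_i^2$ for all $i$.*

*Proof.* When $r_x,r_y>0$,
$$Q(x)Q(y)\frac{2t^2}{1-t^2}=\frac12P(x)P(y)(r_x-r_y)^2.\tag{8}$$
If $d_\infty(P,Q)\le\varepsilon$, then $|t|\le\varepsilon$ and $q_i\le2p_i$. Lemma 4, (8) and (1) give $A_i\le\varepsilon^2p_i^2+2\xi q_i^2+\xi q_ip_i\le(\varepsilon^2+10\xi)p_i^2$ for $i\ge1$. The case $i=0$ is immediate.

For the first claim, $D_i$ and $q_i-p_i$ are the sum and the difference of $\sum_{S_i}(Q-P)_+$ and $\sum_{S_i}(P-Q)_+$. Therefore
$$D_i^2=(q_i-p_i)^2+\sum_{x,y\in S_i:\ r_x>1>r_y}4P(x)P(y)(r_x-1)(1-r_y).$$
Consider one term of the sum.

If $t\le s_1$, use $4(r_x-1)(1-r_y)\le(r_x-r_y)^2$. By (8) and Lemma 4(1), the term is at most the combined contribution of $(x,y)$ and $(y,x)$ to $V_i^{(0)}$.

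If $t>s_1$, use
$$(r_x-1)(1-r_y)\le(\sqrt{r_x}-\sqrt{r_y})^2\le(r_x+r_y)t^2\le2r_xt^2.$$
By Lemma 4(3), the term is at most the contribution of $(x,y)$ to $\sum_{j\ge1}V_i^{(j)}$. No contribution is used twice. ∎

The next lemma is proved in Appendix A.4.

**Lemma 6.** *We have $\mathbb EZ_{\rm in}=m^2\sum_{i\ge1}W_i\sum_jV_i^{(j)}$. Under (6),*
$$\operatorname{Var}Z_{\rm in}\le C\,\frac{\Lambda\ell^2m\varepsilon^2}H\,(G+m\varepsilon^2),$$
*and $\mathsf{InBucket}$ makes $O(K\Lambda\ell^3H/\varepsilon^2)$ queries in expectation.*

### 3.4 The $\mathsf{OutBucket}$ subroutine

This subroutine makes no further queries. It returns
$$Z_{\rm out}=\sum_{i=0}^b\omega_iU_i,\qquad U_i=(Y_i-X_i)(Y_i'-X_i')-\varepsilon^2X_iX_i'.$$

**Lemma 7.** *We have $\mathbb EZ_{\rm out}=m^2\sum_iW_i\big((q_i-p_i)^2-\varepsilon^2p_i^2\big)$. Under (6),*
$$\operatorname{Var}Z_{\rm out}\le C\Lambda^2\big(\min\{b,m\}+\ell^2(G+m\varepsilon^2)\big).$$

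*Proof.* The formula for the mean follows from independence. Fix $i$, drop the subscript, and let $e=\mu-\lambda$. By (6), $|e|\le\lambda+\mu\le C\ell(1+\lambda)$. The two products in $U$ have variances $(\lambda+\mu)^2+2(\lambda+\mu)e^2$ and $\varepsilon^4(\lambda^2+2\lambda^3)$. Hence
$$\operatorname{Var}U\le C\big(\lambda^2+\ell(1+\lambda)e^2+\varepsilon^4\lambda^3\big),\qquad(\mathbb EU)^2\le C\ell^2(1+\lambda)^2e^2+\varepsilon^4\lambda^4.$$
By Lemma 1 and (5),
$$\operatorname{Var}(\omega U)=\mathbb E\omega^2\operatorname{Var}U+(\mathbb EU)^2\operatorname{Var}\omega\le C\Lambda^2\Big(\frac{\lambda^2}{(1+\lambda)^2}+\frac{\ell^2e^2}{1+\lambda}+\varepsilon^4\lambda\Big).$$
Sum over the independent buckets, using $\sum_ie_i^2/(1+\lambda_i)\le120G$. ∎

### 3.5 Proof of Theorem 1

By Lemmas 6 and 7, $\mathbb EZ=G-\varepsilon^2\sum_iW_i\lambda_i^2$. Since $W_i\lambda_i\le1$, we get $G\le\mathbb EZ+m\varepsilon^2$. Also $m\varepsilon^2\ge\Lambda H$ by (3). The two variance bounds therefore combine to give
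$$\operatorname{Var}Z\le C\Lambda^2\min\{b,m\}+\frac C{C_1g^2}\,m\varepsilon^2(\mathbb EZ+2m\varepsilon^2).$$
The middle term of (3) makes the first summand at most $C\tau^2/C_2$. For the second summand, use $m\varepsilon^2=36g\tau$ and $g\ge1/2$. For large $C_1$ and $C_2$ we obtain
$$\operatorname{Var}Z\le10^{-3}\,\tau\big(\tau+\max\{\mathbb EZ,0\}\big).\tag{9}$$

**The $\mathsf{Accept}$ case.** Lemma 5 gives $\mathbb EZ\le10\xi\sum_iW_i\lambda_i^2\le10\xi m=\tau/2$. By (9) and Chebyshev's inequality, $\Pr[Z>\tau]\le0.01$.

**The $\mathsf{Reject}$ case.** We have $D_0\le\sqrt{A_0}+2p_0$ and $p_0\le\gamma/4$. So Lemma 5 gives
$$\sum_i\sqrt{A_i}\ge2\eta-\gamma/2=\varepsilon+\gamma/2,$$
and the square of the right side is at least $\varepsilon^2+\eta\gamma/2$. By Lemma 1 and the first term of (3),
$$\sum_i\frac1{W_i}\le m+\frac{120(b+1)}d\le m\Big(1+\frac{\eta\gamma}{4\varepsilon^2}\Big).$$
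Cauchy–Schwarz gives $G\ge m^2(\sum_i\sqrt{A_i})^2/\sum_iW_i^{-1}$. Hence
$$\mathbb EZ\ge m\,\frac{\varepsilon^2+\eta\gamma/2}{1+\eta\gamma/(4\varepsilon^2)}-m\varepsilon^2=\frac{m\varepsilon^2\eta\gamma}{4\varepsilon^2+\eta\gamma}\ge\frac{m\varepsilon^2}{18g}=2\tau.$$
By (9), $\Pr[Z\le\tau]\le0.01$.

**Query complexity.** Under (6), the expected number of queries is
$$O\left(\frac{\varepsilon^2b}{d\eta\gamma}+\Lambda^2\min\Big\{\frac{g\sqrt b}{\varepsilon^2},\frac{g^2}{\varepsilon^4}\Big\}+K\Lambda^2\ell^5\frac{g^2}{\varepsilon^2}\right).\tag{10}$$
Stopping at a large constant multiple of this bound adds at most $0.01$ to the error. A majority vote over $O(\log(1/\delta))$ runs then reduces the error to $\delta$.

Let $u=k\varepsilon^6/\eta^2\le4k$. We claim that
$$\min\Big\{\frac{g\sqrt k}{\varepsilon^2},\frac{g^2}{\varepsilon^4}\Big\}\le\frac{CF}{(2+u)^{1/3}},\qquad\frac{g^2}{\varepsilon^2}\le CF\min\Big\{1,\ \frac g{\sqrt k}+k^{-1/3}\Big\}.\tag{11}$$

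Suppose $\varepsilon\ge\eta$. Then $g/\varepsilon^2\le1/(\eta\gamma)$, $g^2/\varepsilon^2\le1/\gamma^2$ and $\varepsilon^2\sqrt k\ge\sqrt u/2$. Both claims follow from
$$F\ge\frac{\sqrt k}{\eta\gamma}\Big(1+\frac{\sqrt u}{2\ln(2+u)}\Big)+\frac1{\gamma^2}.$$
Suppose instead that $\varepsilon<\eta$. Then $g<1$, and $u\ge1$ by (2). Both claims follow from $F\ge u/(2\varepsilon^4\ln(2+u))$ and $\varepsilon^{-2}\le(k/\eta^2)^{1/3}\le F/k^{1/3}$.

For the first bound of the theorem, take $K=2$ and $d=1$. Then $b=O(k\ell)$, and (10) is $O(F\ell^5)$ by (11).

Under (4), take $K=\max\{2,n^{\alpha/10}\}$. Let $d$ be the largest odd integer with $\Lambda^2\le e^{2C_0}(2+u)^{\alpha/10}$. Then $b=O_\alpha(k)$ and $d=\Theta_\alpha(\ln(2+u))$, so the first two terms of (10) are $O_\alpha(F)$. For the third term, $K\Lambda^2\ell^5=O_\alpha(n^{0.7\alpha})$, while (11) gives $g^2/\varepsilon^2=O(Fn^{-\alpha}\sqrt{\ln n})$. ∎

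## 4 Conclusion

We determined the query complexity of testing samplers with $\mathsf{DUAL}$, $\mathsf{SAMP}$ and $\mathsf{PCOND}$ oracles. For constant confidence it is $\Theta(F)$ under (4), which for large $n$ covers every fixed feasible pair $\varepsilon,\eta<1$. The main cost is learning about the bucket masses of the target, which the $\mathsf{DUAL}$ oracle does not reveal.

**Limitations.** Outside (4), our bounds match only up to a factor polylogarithmic in $n/\gamma$, and we do not determine the exact order. We do not claim that the factor $\log(1/\delta)$ is optimal, and our constants grow as $\varepsilon$ or $\eta$ approaches $1$. The lower bound counts queries to both distributions, so it does not rule out cheaper tests when the bucket masses of $P$ can be computed. We have not optimized constants or run experiments.

## A Deferred proofs

### A.1 Proof of Lemma 1

Let $M=8d$, and let $\mathsf T_d$ be the Chebyshev polynomial of degree $d$. Define
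$$\Phi(\lambda)=\frac{1-\mathsf T_d(1-2\lambda/M)}{2d^2\lambda/M},\qquad w(j)=\frac{1-\Phi^{(j+1)}(0)}{j+1}.$$
Then $\Phi$ is a polynomial of degree $d-1$ with $\Phi(0)=1$. Summing the Poisson series gives $W(\lambda)=(1-e^{-\lambda}\Phi(\lambda))/\lambda$. So the bounds on $W$ follow from
$$0\le e^{-\lambda}\Phi(\lambda)\le\frac1{1+d\lambda/120}\qquad(\lambda\ge0).\tag{12}$$

First let $\lambda=M\sin^2\vartheta$ with $0<\vartheta\le\pi/2$. Then $\Phi(\lambda)=f^2$, where
$$f=\frac{\sin d\vartheta}{d\sin\vartheta}=\frac1d\sum_{|j|\le(d-1)/2}\cos2j\vartheta.$$
If $d\sin\vartheta\ge2$, then $f^2\le(d\sin\vartheta)^{-2}\le1/(1+\frac34d^2\sin^2\vartheta)$. Otherwise $d\vartheta\le\pi$, and the inequality $\cos z\le1-2z^2/\pi^2$ on $[-\pi,\pi]$ gives $0\le f\le1-(d^2-1)\vartheta^2/15$. In both cases
$$\Phi(\lambda)\le\Big(1+\frac{(d^2-1)\lambda}{120d}\Big)^{-1}.$$
Multiplying by $e^{-\lambda}\le1/(1+\lambda)$ gives (12).

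Now let $\lambda\ge M$. Since $d$ is odd, $\Phi(\lambda)\ge0$. Proposition 2 gives $\Phi(\lambda)\le(\lambda/2d)^d\le e^{\lambda/2}$. Finally $e^{\lambda/2}\ge1+\lambda^2/8\ge1+d\lambda$, which proves (12).

Since $0\le\Phi\le1$ on $[0,M]$, Proposition 2 gives $|\Phi^{(j)}(0)|\le(d/4)^j/j!\le e^{d/4}$. This bounds $|w(j)|$. It also shows that $w(N)-1/(N+1)$ is at most $e^{d/4}$ in absolute value. This difference vanishes unless $N<d$, an event of probability at most $2^d\,\mathbb E2^{-N}=2^de^{-\lambda/2}$. Lastly,
$$\mathbb E\frac1{(N+1)^2}\le\mathbb E\Big[\frac1{(N+1)(N+2)}+\frac3{(N+1)(N+2)(N+3)}\Big]\le\frac1{\lambda^2}+\frac3{\lambda^3},$$
and $\mathbb E\frac1{N+1}=(1-e^{-\lambda})/\lambda$. So $\operatorname{Var}\frac1{N+1}=O((1+\lambda)^{-3})$, and the variance bound follows for large $C_0$. ∎

### A.2 Proof of Lemma 2

Put $\theta_0=\varepsilon/3$ and $\theta_1=\eta/\sqrt\beta$, so that $\theta_0\le\theta_1\le\sqrt\beta$. Each prior draws $h$ independent *cells* $(\lambda,\theta)$, with $\lambda\ge0$ and $|\theta|\le\theta_1$. Let $S$ be the sum of the $\lambda$'s. A cell gives two points, labelled $\pm$, with
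$$q(\pm)=\frac{\lambda(1\pm\theta)}{2S},\qquad p(\pm)=\frac{\lambda(1\mp\theta)}{2S}.$$
If $S=0$, take $p=q$ uniform. Item 1 holds, and $d_{TV}(p,q)=\sum\lambda|\theta|/S$. Under $\Pi_0$ we will always have $|\theta|\le\theta_0$, which gives $d_\infty(p,q)\le\varepsilon$.

Let each cell produce $\mathrm{Poi}(\lambda)$ independent $\pm1$ coins with mean $\theta$. Listed in random order, the coins form a Poisson sample of size $S$ from $q$. Flipping a sign turns a draw from $q$ into a draw from $p$.

Each construction below has a parameter $\rho$ such that $h\rho\to\infty$ and $S\ge h\rho/3$ with probability $1-o(1)$. Let $\chi^2$ be the divergence of the output of one cell under $\Pi_1$ from its output under $\Pi_0$. For $h$ cells the divergence is $(1+\chi^2)^h-1$. So item 3 holds with $m_0=\lfloor h\rho/8\rfloor$ as soon as $h\chi^2\le10^{-3}$. It suffices to obtain each of the three terms of $m_0$ separately.

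**The first term.** As in [14], every cell has $\lambda=\rho$, with $\theta=0$ under $\Pi_0$ and $\theta=\pm\theta_1$ under $\Pi_1$. Here and below, signs are uniformly random. Then $d_{TV}=\theta_1$ under $\Pi_1$, and $\chi^2=\cosh(\rho\theta_1^2)-1$. Take $\rho=c/(\sqrt h\,\theta_1^2)$.

**A common construction for the other two terms.** Fix $c_0\le1/4$ with $(1+600c_0)^{-1}\ge\beta^{1/3}$. Let $\rho\le1$. Let $\sigma=\sigma^+-\sigma^-$ be a signed measure on $(0,\infty)\times[-\theta_0,\theta_0]$ with total variation $\|\sigma\|\le1/4$ and $\int\lambda\,d|\sigma|\le c_0\rho$. A cell has one of four types.

- *Light*, with probability $1/2$. It has $\lambda=\rho$, with $\theta=0$ under $\Pi_0$ and $\theta=\pm\theta_1$ under $\Pi_1$.
- *Background*, with probability $c_0\rho$. Here $\lambda$ is exponential with mean $1$, and $\theta=0$.
- *Masking*, with probability $\|\sigma\|$. Draw $(\lambda,\vartheta)$ from $|\sigma|/\|\sigma\|$. If the point comes from $\sigma^+$, set $\theta=\pm\vartheta$ under $\Pi_0$ and $\theta=0$ under $\Pi_1$. If it comes from $\sigma^-$, do the reverse.
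- *Empty*, otherwise. It has $\lambda=0$.

Light cells contribute at least $h\rho/3$ to $S$ with probability $1-o(1)$. By Markov's inequality, the others contribute at most $200c_0h\rho$ with probability at least $0.99$. When both events hold, $d_{TV}\ge\beta^{1/3}\theta_1=\beta^{-1/6}\eta$ under $\Pi_1$. This proves item 2.

A cell outputs the string $s\in\{\pm1\}^j$ with probability
$$2^{-j}\sum_{I\subseteq[j]}\Big(\prod_{i\in I}s_i\Big)\,\mathbb E\Big[\frac{e^{-\lambda}\lambda^j}{j!}\theta^{|I|}\Big].$$
Background cells alone make this at least $c_0\rho\,2^{-2j-1}$. Let $\Delta_{j,l}$ be the value of $\mathbb E[e^{-\lambda}\lambda^j\theta^l/j!]$ under $\Pi_1$ minus its value under $\Pi_0$. The law of $\lambda$ is the same under both priors, and $\theta$ is symmetric. So $\Delta_{j,l}=0$ unless $l\ge2$ is even, and in that case
$$\Delta_{j,l}=\int\frac{e^{-\lambda}\lambda^j}{j!}\theta^l\,d\nu,\qquad\nu=\tfrac12\delta_{(\rho,\theta_1)}-\sigma,$$
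where $\delta_{(\rho,\theta_1)}$ is a point mass. Parseval's identity gives
$$\chi^2\le\frac2{c_0\rho}\sum_{j\ge2}4^j\max_{l\le j}\Delta_{j,l}^2.\tag{13}$$

**The second term.** We may assume $h\eta^4\ge1$, since otherwise the first term is larger. As in [8, 17], we use no masking, so $\sigma=0$. Then $|\Delta_{j,l}|\le\rho^j\theta_1^2/j!$, and (13) gives $\chi^2\le C\rho^3\eta^4$. Take $\rho=c(h\eta^4)^{-1/3}$.

**The third term.** We may assume $h\varepsilon^6\ge\eta^2$, since otherwise this term is at most a constant times the second. For a small constant $c$, put
$$L=17+\lceil\ln(h\varepsilon^6/\eta^2)\rceil,\qquad M=\frac L{6e}\ge1,\qquad\rho=\frac{c\,\theta_0^2}{\theta_1^2L}.$$
Then $h\rho=\Omega(h^{2/3}/\ln h)$. We will choose $\sigma$, supported on $\mathcal R=[M/(4L^2),M]\times[-\theta_0,\theta_0]$, so that
$$\int\lambda^a\theta^l\,d\nu=0\qquad\text{for all }2\le l\le a\le L.\tag{14}$$

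Consider the span of the monomials $\lambda^{a-1}\theta^l$ with $2\le l\le a\le L$, equipped with the supremum norm on $\mathcal R$. Let $f=\sum_{a=2}^L\lambda^{a-1}f_a(\theta)$ lie in this space and have norm at most $1$. Note that $\deg f_a\le a$.

Fix $|\theta|\le\theta_0$, and let $B=\max_{0\le\lambda\le M}|f(\lambda,\theta)|$. Proposition 2 gives $B\le1+\frac M{4L^2}\cdot\frac{2L^2}MB$, so $B\le2$. Applying it again gives $|f_a(\theta)|\le2(2L^2/M)^{a-1}$. Its second part then gives
$$|f_a(\theta_1)|\le2\,(2\theta_1/\theta_0)^a\,(2L^2/M)^{a-1}.$$
Let $z=4\rho\theta_1L^2/(\theta_0M)=24ec\,\theta_0/\theta_1$, which is at most $1/2$ for small $c$. Then
$$\tfrac12\rho\,|f(\rho,\theta_1)|\le\frac M{2L^2}\sum_{a\ge2}z^a\le\frac{z^2M}{L^2}=96ec\rho\le c_0\rho.$$

By the Hahn–Banach and Riesz theorems, the functional $f\mapsto\frac12\rho f(\rho,\theta_1)$ is represented by a signed measure $\sigma'$ on $\mathcal R$ with $\|\sigma'\|\le c_0\rho$. Put $d\sigma=d\sigma'/\lambda$. Then (14) holds and $\int\lambda\,d|\sigma|\le c_0\rho$. Also $\|\sigma\|\le4c_0\rho L^2/M\le1/4$ for small $c$.

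For $a>L$ and $l\ge2$, the inequalities $\rho\theta_1^2\le\theta_0^2$ and $\rho\le1\le M$ give $|\int\lambda^a\theta^l\,d\nu|\le2\rho\theta_0^2M^a$. Expanding $e^{-\lambda}$ and using (14), we get for all $l\le j$
$$|\Delta_{j,l}|\le2\rho\theta_0^2\sum_{i:\ i+j>L}\frac{M^{i+j}}{i!\,j!}\le2\rho\theta_0^2\,e^{-L+eM}\frac{(eM)^j}{j!}.$$
Since $\sum_j\big((2eM)^j/j!\big)^2\le e^{4eM}$ and $6eM=L$, (13) yields
$$h\chi^2\le\frac{8h\rho\theta_0^4e^{-L}}{c_0}\le\frac{8c}{c_0}\cdot\frac{h\varepsilon^6}{\eta^2}\,e^{-L}\le10^{-3}$$
for small $c$. Finally, $h\rho$ has the order of the third term. ∎

### A.3 Proof of Lemma 3

Put $K=n^4$ and $v_i=2^{-n/2}K^{-i}$ for $1\le i\le b$. Choose uniformly at random disjoint sets $S_1,\dots,S_b,\{z\}\subseteq\{0,1\}^n$ with $|S_i|=\lfloor p_i/v_i\rfloor$. Since $K^b\le2^{n/4}$, their total size is at most $2^{3n/4}+1$.

For $x\in S_i$, set $P(x)=v_i$ and $Q(x)=v_iq_i/p_i$. Put the remaining mass of each distribution, which is $O(b2^{-n/2})$, on $z$. If this mass is nonzero, then $Q(z)/P(z)$ is a weighted average of the ratios $q_i/p_i$. Both distance bounds follow.

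Let the test make $m$ queries. First modify the $\mathsf{PCOND}$ oracle so that, on pairs inside $\bigcup_iS_i$, it answers according to $P$ instead of $Q$. This changes nothing for a pair within one $S_i$. For a pair from different sets, the odds of the lighter point are at most $1/K$ and change by a factor $e^{O(\eta)}$. So each query contributes $O(\eta^2/K)$ to the KL divergence. By the chain rule and Pinsker's inequality, the transcript changes by $O(\sqrt{m\eta^2/K})=o(1)$ in total variation.

The simulator imitates the modified oracles as follows.

- For a sample from $P$ or $Q$, it draws $i$ from $p$ or $q$. It returns a uniformly random point that has not yet appeared in the transcript, and assigns that point the value $v_i$.
- It treats every other point as having value $0$.
- It answers evaluation and $\mathsf{PCOND}$ queries according to these values.

Couple the simulator with the modified oracles. They can disagree in only two ways. First, a true sample may be $z$ or a point that has already appeared. Second, a query may name a support point that has not yet appeared. Until this happens, the unrevealed part of the support is uniformly distributed among the points that have not appeared. So each step fails with probability $O((m+b)2^{-n/2}+2^{-n/4})$. For $m=O(2^{n/5})$, the total failure probability is $o(1)$. ∎

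### A.4 Proof of Lemma 6

Fix $j$. Let $D=Q$ if $j=0$ and $D=P$ otherwise. Put $\mu_i'=mD(S_i)$ and
$$B_i=m^2\sum_{x,y\in S_i}Q(x)D(y)\,\mathbb E\hat\kappa_j(x,y)^2.$$
The contributions of different buckets to $Z_j$ are independent. Given $\omega_i$, Proposition 3 shows that the contribution of $S_i$ has mean $\omega_im^2V_i^{(j)}$ and variance at most
$$\big(|\omega_i|/\pi_j+\omega_i^2(\mu_i+\mu_i')\big)B_i.$$
This proves the formula for $\mathbb EZ_{\rm in}$. By Cauchy–Schwarz, the variance of the conditional mean is at most $\operatorname{Var}(\omega_i)\mu_i\mu_i'B_i$.

Now use Lemma 1, (5), the bounds $\mu_i,\mu_i'\le C\ell(1+\lambda_i)$, and $1/\pi_j\ge\Lambda\ell^2$. We get
$$\operatorname{Var}Z_j\le C\Big(\frac\Lambda{\pi_j}+\Lambda^2\ell+\Lambda\ell^2\Big)\sum_i\frac{B_i}{1+\lambda_i}\le\frac{C\Lambda m\varepsilon^2}{Hs_j^2}\sum_i\frac{B_i}{1+\lambda_i}.$$
For $j=0$ we have $B_i\le C\varepsilon^4\mu_i^2$, so the last sum is at most $Cs_0^2\,\ell m\varepsilon^2$. For $j\ge1$ we have $B_i=64s_j^2m^2V_i^{(j)}$, so by (5) the last sum is at most $Cs_j^2\,\mathbb EZ_j$. Since $\sum_{j\ge1}\mathbb EZ_j\le G$ and $J=O(\ell)$,
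$$\operatorname{Var}Z_{\rm in}\le(J+1)\sum_j\operatorname{Var}Z_j\le C\,\frac{\Lambda\ell^2m\varepsilon^2}H\,(G+m\varepsilon^2).$$

The expected number of probes of type $j$ is
$$\pi_j\sum_i\mathbb E|\omega_i|\,\mu_i\mu_i'\le C\pi_j\Lambda\ell m=C\Lambda\ell Hs_j^2/\varepsilon^2.$$
One probe takes $O(K\ell^2/s_0^2)$ queries in expectation if $j=0$, and $O(K\ell/s_j^2)$ otherwise. Summing over $j$ gives $O(K\Lambda\ell^3H/\varepsilon^2)$. ∎
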